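\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp forms of the strong comparison principle\\ for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v\ge w$ be a supersolution and a subsolution of $(-\Delta)^s_pu+q(x)|u|^{p-2}u=g$ with $q\ge0$ bounded and $v\not\equiv w$. We ask whether $v-w$ is locally bounded away from zero. This is always so if $2\le p\le 2/s$. For $p<2$ it suffices that one of the functions is locally bounded, and for $p>2/s$ that one is H\"older continuous with exponent $\frac{sp-2}{p-2}$. Counterexamples in high dimension show that the range and the exponent are optimal. For all $s\in(0,1)$ and $p>1$, no regularity is needed if $g\in L^t_{loc}$ with $t>\max\{1,\frac N{sp},\frac{N(sp-2)}{2sp}\}$. On the other hand, for $1<t<\frac{(N-1)(sp-2)}{2sp}$ two continuous solutions can touch along a segment. We give an application to starshaped rings.
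\end{abstract}

\section{Introduction}

Let $s\in(0,1)$, $p>1$, and let $D\subset\R^N$ be open. We study how close a supersolution $v$ can come to a subsolution $w\le v$ of
\begin{equation}\label{eq}
(-\Delta)^s_pu=f(x,u)\qquad\text{in }D.
\end{equation}
The model case, with $q\in L^\infty(D)$ and $g\in L^1_{loc}(D)$, is
\begin{equation}\label{model}
(-\Delta)^s_pu+q(x)|u|^{p-2}u=g\qquad\text{in }D.
\end{equation}
Write $J(a)=|a|^{p-2}a$, $u_{xy}=u(x)-u(y)$, $d\mu=|x-y|^{-N-sp}dxdy$, and
\[
\langle u,\vp\rangle=\iint_{\R^N\times\R^N}J(u_{xy})\,\vp_{xy}\,d\mu .
\]
Let $X(D)$ consist of the measurable $u:\R^N\to\R$ with $u\in W^{s,p}_{loc}(D)$ and $\int_{\R^N}|u|^{p-1}(1+|y|)^{-N-sp}dy<\infty$. It contains the space $\tilde W^{s,p}(D)$ of \cite{J}. A function $v\in X(D)$ with $f(\cdot,v)\in L^1_{loc}(D)$ is a \emph{supersolution} if $\langle v,\vp\rangle\ge\int f(x,v)\vp$ for all bounded nonnegative $\vp\in W^{s,p}(\R^N)$ with compact support in $D$. Subsolutions satisfy the reverse inequality, and solutions satisfy both.

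We assume that $f$ is a Carath\'eodory function and that, for some nondecreasing $\omega$ with $\omega(0+)=0$,
\begin{equation}\label{F}
f(x,a+\tau)-f(x,a)\ge-\omega(\tau)(1+|a|)^{p-2}\qquad\text{for a.e. }x\in D\text{ and all }a\in\R,\ \tau\in[0,1].
\end{equation}
This holds for \eqref{model}, whatever the sign of $q$. The \emph{strong comparison principle} asserts that $v\ge w$ in $\R^N$ and $v\not\equiv w$ (as a.e.\ defined functions on $\R^N$) imply
\begin{equation}\label{scp}
\essinf_K\,(v-w)>0\qquad\text{for all }K\subset\subset D.
\end{equation}

Jarohs \cite[Theorem 1.1]{J} proved this for \eqref{model} with $q\ge0$ and $g\in L^{p'}(D)$. He assumes that one of $v,w$ is bounded in $\R^N$, and that either $\frac1{1-s}<p\le2$, or $p\ge2$ and this function is in $C^\alpha_{loc}(D)$ with $\alpha\le1$ and $\alpha(p-2)>sp-1$. Both alternatives force $sp<p-1$. Later results concern positive continuous functions with the subsolution vanishing outside $D$ \cite{IMP}, continuous functions under an additional integrability condition \cite{CFGQ}, and a function and its reflection \cite{YZ}. Biswas, Roy and Sen \cite{BRS} treat $p>2$ and continuous $f$, locally Lipschitz in $u$, under H\"older or $C^1$ hypotheses; in the latter case they restrict the critical set. Most recently, Li and Wang \cite[Theorems 1.1 and 1.3]{LW} settled the homogeneous case $f=0$ for all $s,p$ and continuous $v,w$. They also showed that $(-\Delta)^s_pv\ge(-\Delta)^s_pw$ always gives strict inequality almost everywhere \cite[Proposition 1.2]{LW}.

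Our first theorem allows an arbitrary $g$ in \eqref{model}. Its first assertion only adds a lower order term to the last result quoted. The new part is \eqref{scp}.

\begin{thm}\label{T1}
Assume \eqref{F}. Let $v$ be a supersolution and $w$ a subsolution of \eqref{eq} with $v\ge w$ in $\R^N$ and $v\not\equiv w$. Then $v>w$ a.e.\ in $D$. Moreover, \eqref{scp} holds in each of the following cases:
\begin{enumerate}
\item $2\le p\le 2/s$;
\item $1<p<2$, and $v$ or $w$ belongs to $L^\infty_{loc}(D)$;
\item $p>2/s$, and $v$ or $w$ belongs to $C^\alpha_{loc}(D)$ with $\alpha=\frac{sp-2}{p-2}$.
\end{enumerate}
\end{thm}

If the data are sufficiently integrable, all restrictions on $s,p,v,w$ disappear.

\begin{thm}\label{T2}
Let $s\in(0,1)$, $p>1$, and let $f,v,w$ be as in the first two sentences of Theorem \ref{T1}. Suppose that $|f(x,a)|\le g_0(x)+C|a|^{p-1}$ and $f(x,a)\operatorname{sgn}a\le g_0(x)$, where $0\le g_0\in L^t_{loc}(D)$ and
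\[
t>\max\Big\{1,\ \frac N{sp},\ \frac{N(sp-2)}{2sp}\Big\}.
\]
Then \eqref{scp} holds.
\end{thm}

This covers \eqref{model} with $q\ge0$ and $g\in L^t_{loc}(D)$. It also covers every $f\in C(D\times\R)$ when $v,w$ are locally bounded: pass to $D'\subset\subset D$ and truncate the variable $a$. One might hope that \eqref{scp} holds with no hypothesis at all, or at least for continuous solutions. This is false.

\begin{thm}\label{T3}
Let $t\in(1,\infty)$. In each of the following cases there are $g\in L^t(B_1)$ and two solutions $v\ge w$, $v\not\equiv w$, of $(-\Delta)^s_pu=g$ in $B_1$ with $\essinf_{B_{1/2}}(v-w)=0$.
\begin{enumerate}
\item $1<p<2$ and $N$ is large in terms of $p,t$. Here $v,w\in L^t_{loc}(\R^N)$.
\item $p>2/s$, $0<\alpha<\frac{sp-2}{p-2}$, and $N$ is large in terms of $s,p,\alpha,t$. Here $w\in C^\alpha(\R^N)$.
\item $p>2/s$ and $t<\frac{(N-1)(sp-2)}{2sp}$.
\end{enumerate}
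In cases 2 and 3, $v$ and $w$ are bounded, continuous in $B_1$, and equal on a diameter of $B_1$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item The examples lie in $\tilde W^{s,p}(B_1)$, so for $t\ge p'$ they belong to the setting of \cite{J}. Thus the principle holds unconditionally in all dimensions \emph{if and only if $2\le p\le2/s$}. Among conditions independent of $N$, the H\"older exponent in Theorem \ref{T1} is optimal, and $L^\infty_{loc}$ cannot be replaced by any $L^t_{loc}$.
\item The usual condition for continuity of solutions, $t>\max\{1,N/(sp)\}$, implies the principle in all dimensions \emph{if and only if $sp\le4$}.
\item We do not determine the exact critical $t$ in a fixed dimension. For $sp\ge4$ our two bounds differ by $N$ versus $N-1$. The linear theory \cite{BS} suggests that $N-1$ is correct.
\end{enumerate}
\end{remark}

As an application we remove from \cite[Theorem 1.2]{J} the conditions on $s,p$, the H\"older assumption, and the strict starshapedness of the domains. A set is \emph{strictly starshaped} if $0$ is an interior point and each ray from $0$ meets its boundary exactly once.

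\begin{thm}\label{T4}
Let $D_0,D_1$ be bounded open sets, starshaped with respect to $0\in D_1$, with $\overline{D_1}\subset D_0$, and let $D=D_0\setminus\overline{D_1}$. Let $q\ge0$ be bounded, with $\lambda^{sp}q(\lambda x)\ge q(x)$ whenever $\lambda>1$ and $x,\lambda x\in D$. Let $u\in C(\R^N)$ solve \eqref{model} with $g=0$, and suppose that $0\le u\le1$, $u=1$ in $D_1$ and $u=0$ outside $D_0$. Then $\{u\ge\ell\}$ is strictly starshaped for each $\ell\in(0,1)$.
\end{thm}

As in \cite{J}, a set on which $v-w$ is large acts as a source at all other points. Instead of dominating a barrier pointwise by this source, we feed it into a De Giorgi iteration (see \cite{DKP}, and \cite{BRS} for differences of solutions), where it compensates for the lack of homogeneity. The counterexamples make the linearized operator a very good conductor along a line, in the spirit of the linear examples in \cite{FSS}.

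Section \ref{S2} collects tools. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Preliminaries and notation}\label{S2}

We put $p_1=\min\{p,2\}$ and $p_2=\max\{p,2\}$. For a ball $B$, $\cW^{s,p}_0(B)$ is the space of functions in $W^{s,p}(\R^N)$ vanishing outside $B$. Positive constants $c,C$ may change from line to line.

\subsection{Elementary inequalities}

Let $\Phi(z,a)=(|z|+|a|)^{p-2}|a|$ and $G(z,a)=|a|\Phi(z,a)$, both zero for $a=0$. They increase with $|a|$, we have $\Phi(z,2a)\le C\Phi(z,a)$, and
\begin{equation}\label{Phi}
c\,\Phi(z,a)\le|J(z+a)-J(z)|\le C\Phi(z,a),\qquad \Phi(z,ka)\le k^{p_1-1}\Phi(z,a)\quad(0<k\le1).
\end{equation}
In particular, \eqref{model} satisfies \eqref{F}. If $p\le2$, then $G(z,a)\le|a|^p$. If $p\ge2$, then $G(z,a)$ is comparable to $|a|^p+|z|^{p-2}a^2$. We also use the evident bound
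\begin{equation}\label{meas}
\int_{B_r(x)\setminus S}|x-y|^{-N-sp}dy\ge c\,r^{-sp}\qquad\text{if }|S|\le\tfrac12|B_r|.
\end{equation}

\begin{lemma}\label{point}
Let $z,a,d\in\R$, $0<b\le a+d$, and $I=(J(z+a)-J(z))\,b$. If $a\ge b/2$, then $I\ge c\,\Phi(z,a)b\ge c\,G(z,b)$. If $a<b/2$, then $I\ge G(z,b)-C\Phi(z,d)\min\{|d|,b\}$.
\end{lemma}
\begin{proof}
The first case follows from \eqref{Phi}. In the second, $b<2d$ and $|a|<d$. Hence $|I|+G(z,b)\le C\Phi(z,d)b$ and $b\le2\min\{d,b\}$.
\end{proof}

\begin{lemma}\label{iter}
Let $C_1,b,\eps>0$ and $0<\kappa'<\min\{\kappa,1\}$. Let $Y,Z$ be functions on $[\frac14,\frac12]$, with $Y$ nonincreasing, $0\le Y\le1$ and $0\le Z\le C_1$. Suppose that for $\frac14\le\lambda<\lambda+\tau\le\frac12$
\begin{align}
Y(\lambda+\tau)&\le C_1\tau^{-b}\,Y(\lambda)^\kappa Z(\lambda),\label{itY}\\
Z(\lambda+\tau)&\le C_1\tau^{-b}\big(Y(\lambda)^{1-\kappa'}+Y(\lambda)^\eps Z(\lambda)\big).\label{itZ}
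\end{align}
If $Y(\frac14)$ is small enough in terms of $C_1,b,\eps,\kappa,\kappa'$, then $Y(\frac12)=0$.
\end{lemma}
\begin{proof}
Fix $\theta\in(\kappa',\min\{\kappa,1\})$ and let $W=\max\{Y,Z^{1/(1-\theta)}\}$. There are $b',\gamma>0$ such that $W(\lambda+\tau)\le C\tau^{-b'}W(\lambda)^{1+\gamma}$ whenever $W(\lambda)\le1$. By \eqref{itZ}, $W(\frac38)$ is small if $Y(\frac14)$ is. The usual induction then gives $W(\frac12-2^{-j-3})\to0$.
\end{proof}

\subsection{Function spaces and auxiliary solutions}

For $u\in X(D)$ and $\vp$ supported in a fixed compact subset of $D$, H\"older's inequality and the tail condition give
\begin{equation}\label{dual}
\iint|u_{xy}|^{p-1}|\vp_{xy}|\,d\mu\le C\|\vp\|_{W^{s,p}(\R^N)}.
\end{equation}
If $t>\max\{1,N/(sp)\}$, then $\cW^{s,p}_0(B)$ embeds compactly in $L^{t'}(B)$ and in $L^p(B)$. For right-hand sides in $L^t$ we may therefore use unbounded test functions, by truncation.

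\begin{lemma}[cf.\ \cite{LL}]\label{wcp}
Let $z_1,z_2\in X(D)$, and let $\vp=\min\{(z_1-z_2)^+,1\}$ have compact support in $D$. If $\langle z_1,\vp\rangle\le\langle z_2,\vp\rangle$, then $z_1\le z_2$ a.e.
\end{lemma}
\begin{proof}
The integrand of $\langle z_1,\vp\rangle-\langle z_2,\vp\rangle$ is positive wherever $\vp_{xy}\ne0$. So $\vp$ is constant, hence zero.
\end{proof}

\begin{lemma}\label{exist}
Let $B\subset\subset D$ be a ball, $\psi\in X(D)$ and $\Lambda\in\cW^{s,p}_0(B)'$. Let $\tilde f$ be a Carath\'eodory function such that $\sup_a|\tilde f(\cdot,a)|$ is dominated by an element of $L^t(B)+L^{p'}(B)$, where $t>\max\{1,N/(sp)\}$. Then there is $z\in\psi+\cW^{s,p}_0(B)$ with $\langle z,\vp\rangle=\Lambda(\vp)+\int\tilde f(x,z)\vp$ for all $\vp\in\cW^{s,p}_0(B)$.
\end{lemma}
\begin{proof}
Minimize over $\vp\in\cW^{s,p}_0(B)$ the functional
\[
\frac1p\iint\big(|\psi_{xy}+\vp_{xy}|^p-|\psi_{xy}|^p\big)d\mu-\Lambda(\vp)-\int_B\int_0^{\vp(x)}\tilde f(x,\psi(x)+a)\,da\,dx.
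\]
The first term is convex and continuous. By \eqref{dual} and $|a+b|^p-|a|^p\ge c|b|^p-C|a|^{p-1}|b|$, it is at least $c\|\vp\|^p-C\|\vp\|$. The other terms are weakly continuous and grow at most linearly. So a minimizer exists, and $z=\psi+\vp$ solves the equation.
\end{proof}

We quote the following from \cite[Theorem 1.4]{BLS} for $p\ge2$ and \cite[Theorem 1.2]{GL} for $p<2$. The radii in the estimate are obtained by a covering.

\begin{thm}\label{reg}
Solutions of $(-\Delta)^s_pz=g\in L^t_{loc}(D)$ with $t>\max\{1,N/(sp)\}$ are continuous in $D$. If $p\ge2$, $0<\sigma<\min\{1,\frac{sp}{p-1}\}$ and $(-\Delta)^s_pz=0$ in $B_r(x)$, then
\[
r^\sigma[z]_{C^\sigma(B_{r/2}(x))}\le C\|z\|_{L^\infty(B_r(x))}+C\Big(r^{sp}\int_{|x-y|>r}\frac{|z(y)|^{p-1}}{|x-y|^{N+sp}}dy\Big)^{\frac1{p-1}}.
\]
\end{thm}

\begin{lemma}\label{repl}
Let $p\ge2$, and let $w$ solve $(-\Delta)^s_pw=g\in L^t_{loc}(D)$ with $\max\{1,N/(sp)\}<t<\infty$. Let $B\subset\subset D$ be a ball of radius $r$, and let $\hat w\in w+\cW^{s,p}_0(B)$ satisfy $\langle\hat w,\cdot\rangle=0$ on $\cW^{s,p}_0(B)$. Then $|w-\hat w|^{p-1}\le Cr^{sp-N/t}\|g\|_{L^t(B)}$.
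\end{lemma}
\begin{proof}
For $\lambda\ge0$ let $\vp=(w-\hat w-\lambda)^+$ and $A=\{\vp>0\}$. Testing gives $c\iint|\vp_{xy}|^pd\mu\le\|g\|_{L^t(B)}\|\vp\|_{t'}$. Moreover,
\[
\|\vp\|_{t'}^p\le C|A|^{\frac{sp}N-1+\frac p{t'}}\iint|\vp_{xy}|^pd\mu .
\]
Indeed, after scaling to $|A|=1$ this follows from \eqref{meas} and the Sobolev embedding. Thus $y(\lambda)=\int\vp$ satisfies $y\le K|A|^{1+\eps}=K(-y')^{1+\eps}$, where $K=C\|g\|_{L^t(B)}^{1/(p-1)}$ and $\eps=(\frac{sp}N-\frac1t)/(p-1)$. Integrating, $y(\lambda)=0$ for $\lambda\ge CK|B|^\eps$. The same argument applies to $\hat w-w$.
\end{proof}

\section{Comparison principles}\label{S3}

Given $w$, put
\[
e_\vp(x)=\int_{\R^N}\frac{G(w_{xy},\vp_{xy})}{|x-y|^{N+sp}}\,dy,\qquad \cE(\vp)=\int_{\R^N}e_\vp\,dx.
\]

\begin{lemma}\label{energy}
Let $v,w\in X(D)$ and $u=v-w$. Let $\xi$ be bounded and Lipschitz, and suppose that $\vp=(\xi-u)^+$ has compact support in $D$. Set
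\[
E=\{(x,y):\vp(x)>0,\ u(y)<\xi(x)\},\qquad F=\{(x,y):\vp(y)=0,\ u(y)\ge\xi(x)\}.
\]
Then
\begin{multline*}
c\,\cE(\vp)+c\iint_F\Phi(w_{xy},u_{xy})\vp(x)\,d\mu\\
\le\langle w,\vp\rangle-\langle v,\vp\rangle+C\iint_E\Phi(w_{xy},\xi_{xy})\min\{|\xi_{xy}|,\vp(x)\}\,d\mu .
\end{multline*}
\end{lemma}
\begin{proof}
With $z=-w_{xy}$, $a=-u_{xy}$ and $b=\vp_{xy}$, symmetry gives
\[
\langle w,\vp\rangle-\langle v,\vp\rangle=2\iint_{\{b>0\}}(J(z+a)-J(z))\,b\,d\mu .
\]
If $b>0$, then $\vp(x)=\xi(x)-u(x)$ and $\vp(y)\ge\xi(y)-u(y)$, so $b\le a+\xi_{xy}$. If also $a<b/2$, then $u(y)<u(x)+\vp(x)=\xi(x)$, so $(x,y)\in E$. On $F\cap\{\vp(x)>0\}$ we have $a\ge b=\vp(x)$. Now apply Lemma \ref{point}.
\end{proof}

Let $f,v,w$ be as in Theorem \ref{T1} and $u=v-w$. It suffices to prove the assertions near each point of $D$. After a translation and a dilation, the point is $0$ and $\overline{B_4}\subset D$. Replacing $(v,w,f)$ by $(-w,-v,-f(x,-\cdot))$, which preserves \eqref{F}, we may assume that any regularity hypothesis concerns $w$.

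Put $m=(1+|w|)^{p-2}$ and $\eta(x)=(1-|x|)^+$. For $0<k\le1$ and $0\le\lambda\le\frac12$ define
\begin{gather*}
\vp_\lambda=(k(\eta-\lambda)-u)^+,\qquad A_\lambda=\{\vp_\lambda>0\}\subset B_1,\\
Y(\lambda)=\int_{A_\lambda}m,\qquad Z(\lambda)=k^{-p_1}\Big(\int m\vp_\lambda+\cE(\vp_\lambda)\Big).
\end{gather*}
Note that $\vp_\lambda\le k$, and that $\vp_\lambda\ge k\tau$ on $A_{\lambda+\tau}$. In this section constants may depend on $f,v,w$, but not on $k,\lambda,\tau$.

\begin{lemma}\label{source}
Let $E_\lambda=\{(x,y):x\in A_\lambda,\ u(y)<k(\eta(x)-\lambda)\}$. For small $k$,
\begin{equation}\label{Zest}
Z(\lambda)\le C\iint_{E_\lambda}G(w_{xy},\eta_{xy})\,d\mu\le C,\qquad Y(\tfrac14)\le Ck^{p_1-1}.
\end{equation}
\end{lemma}
\begin{proof}
Since $u\not\equiv0$, there are $\delta\in(0,1]$ and a bounded set $M$ of positive measure on which $u\ge2\delta$ and $|w|\le1/\delta$. Let $k\le\delta$ and apply Lemma \ref{energy} with $\xi=k(\eta-\lambda)$. We have $A_\lambda\times M\subset F$, and there $\Phi(w_{xy},u_{xy})\ge\Phi(w_{xy},\delta)\ge c\,m(x)$. So the integral over $F$ is at least $c\int m\vp_\lambda$. Since $u<k$ on $A_\lambda$, \eqref{F} gives
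\[
\langle w,\vp_\lambda\rangle-\langle v,\vp_\lambda\rangle\le\omega(k)\int m\vp_\lambda,
\]
which is absorbed for small $k$. By \eqref{Phi}, $G(w_{xy},k\eta_{xy})\le k^{p_1}G(w_{xy},\eta_{xy})$. This proves the first inequality. The second follows from \eqref{dual}, as $G(z,a)\le C(|z|^{p-1}|a|+|a|^p)$. Finally, $\frac k4Y(\frac14)\le\int m\vp_0\le Ck^{p_1}$.
\end{proof}

\begin{lemma}\label{gain}
Assume that $p\ge2$ or $w\in L^\infty(B_4)$. Then \eqref{itY} holds for small $k$, with $b=2$ and some $\kappa>0$. If both assumptions hold, one can take $\kappa=\frac{sp}{N(p-1)}$.
\end{lemma}
\begin{proof}
Write $\vp=\vp_\lambda$, $A=A_\lambda$ and $Y=Y(\lambda)$; we may assume $Y>0$. Since $m\ge c$ in $B_4$, we have $|A|\le CY$. By \eqref{Zest}, $Y$ is small if $k$ is. We claim that for some $\kappa_0>0$
\begin{equation}\label{sob}
\int m\vp^{p_2}\le CY^{\kappa_0}\cE(\vp).
\end{equation}
If $w\in L^\infty(B_4)$, then $G(w_{xy},\vp_{xy})\ge c\,m(x)\vp(x)^{p_2}$ for $x\in A$ and $y\in B_2\setminus A$. Hence \eqref{meas} gives \eqref{sob} with $\kappa_0=sp/N$.

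For $p\ge2$ and general $w$, let $L=Y^{-s/(Np)}\ge1$ and $x\in A$. If $|w(x)|\le2L$, then $G(w_{xy},\vp_{xy})\ge cL^{2-p}m(x)\vp(x)^p$ for $y\notin A$. By \eqref{meas},
\[
m(x)\vp(x)^p\le CL^{p-2}Y^{sp/N}e_\vp(x)\le CY^{s(p-1)/N}e_\vp(x).
\]
If $|w(x)|>2L$, let $S=A\cup\{y\in B_2:|w(y)|>L\}$. Since $w\in L^p(B_2)$, we have $|S|\le CY^{s/N}$. For $y\in B_2\setminus S$ we have $|w_{xy}|\ge|w(x)|/2$, so $G(w_{xy},\vp_{xy})\ge c\,m(x)\vp(x)^2$. Hence $m(x)\vp(x)^p\le CY^{s^2p/N^2}e_\vp(x)$. This proves \eqref{sob}.

With $\theta=(p_1-1)/(p_2-1)$, H\"older's inequality now gives
\[
(k\tau)^{p_1}Y(\lambda+\tau)\le\int m\vp^{p_1}\le\Big(\int m\vp\Big)^{1-\theta}\Big(\int m\vp^{p_2}\Big)^\theta\le Ck^{p_1}Y^{\kappa_0\theta}Z(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The set $\{u=0\}\cap B_{1/2}$ is contained in $A_{1/4}$ for every $k$. It is null by \eqref{Zest}, since $m>0$. This proves the first assertion.

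In cases 1--3 we show, with $Y=Y(\lambda)\in(0,1]$, that
\begin{equation}\label{log}
Z(\lambda+\tau)\le C\tau^{-N-sp}\,Y\log(e/Y).
\end{equation}
We use \eqref{Zest} at the level $\lambda+\tau$. The integral of $|\eta_{xy}|^p$ over $E_{\lambda+\tau}$ is at most $C|A_\lambda|\le CY$, which settles $p<2$. For $p\ge2$ it remains to integrate $|w_{xy}|^{p-2}\eta_{xy}^2$.

If $x\in B_1$ and $|x-y|\ge\tau$, then $|x-y|\ge\tau(1+|y|)/3$. Since $|w_{xy}|^{p-2}\le C(m(x)+m(y))$, the tail condition shows that these pairs contribute at most $C\tau^{-N-sp}Y$.

If $(x,y)\in E_{\lambda+\tau}$ and $|x-y|<\tau$, then $u(y)<k(\eta(y)-\lambda)$. So \emph{both} $x$ and $y$ lie in $A_\lambda$. In case 1 as well as in case 3,
\[
|w_{xy}|^{p-2}|x-y|^{2-sp}\le C(m(x)+m(y)).
\]
Thus, for $\rho\in(0,1]$, the pairs with $\rho\le|x-y|<\tau$ contribute at most $CY\log(1/\rho)$. By H\"older's inequality, those with $|x-y|<\rho$ contribute at most
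\[
\Big(\iint_{B_1\times B_1}|w_{xy}|^pd\mu\Big)^{\frac{p-2}p}\Big(\int_{B_1}\int_{B_\rho(x)}|x-y|^{p-N-sp}dy\,dx\Big)^{\frac2p}\le C\rho^{2-2s}.
\]
The choice $\rho^{2-2s}=Y$ gives \eqref{log}.

Hence \eqref{itZ} holds for every $\kappa'\in(0,1)$. Lemmas \ref{source}, \ref{gain} and \ref{iter} yield $Y(\frac12)=0$ for small $k$. Therefore $u\ge k/4$ a.e.\ in $B_{1/4}$.
\end{proof}

For Theorem \ref{T2} with $sp>2$ we need to control the small scales of a solution by its larger scales. The proof is a perturbation argument of the kind used in \cite{BLS,DN}. Below, \emph{dyadic} numbers are $1,\frac12,\frac14,\dots$, and
\[
V_\rho(x)=\frac1{|B_\rho|}\int_{B_\rho(x)}|w_{xy}|^{p-2}dy.
\]

\begin{lemma}\label{scales}
Let $sp>2$ and $0<\nu<2-\frac{sp}{p-1}$. Let $w$ solve $(-\Delta)^s_pw=g\in L^t_{loc}(D)$, where $\overline{B_4}\subset D$ and $\max\{1,N/(sp)\}<t<\infty$. There is $H\in L^{t(p-1)/(p-2)}(B_1)$ such that, for a.e.\ $x\in B_1$ and all dyadic $\ell$,
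\[
\int_{B_1(x)}\frac{|w_{xy}|^{p-2}}{|x-y|^{N+sp-2}}\,dy\le C\sum_{\rho\ge\ell\ \mathrm{dyadic}}\rho^{2-sp}V_\rho(x)+\ell^\nu H(x).
\]
\end{lemma}
\begin{proof}
Let $\sigma=\frac{sp}{p-1}$ and $\sigma_1=\frac{\nu+sp-2}{p-2}<\sigma$. Choose $\frac{sp-2}{p-2}<\sigma_2<\sigma_3<\min\{1,\sigma_1\}$ and $\max\{1,N/(sp)\}<t_1<t$. By the maximal theorem,
\[
M(x)=\sup_{r\le1}\Big(r^{-N}\int_{B_r(x)}|g|^{t_1}\Big)^{\frac1{t_1(p-1)}}
\]
belongs to $L^{t(p-1)}(B_1)$. By Theorem \ref{reg}, $w$ is continuous. Fix $x\in B_1$ with $M=M(x)<\infty$, and for $r\le1$ put
\[
O(r)=\sup_{B_r(x)}|w-w(x)|,\qquad T(r)=O(r)+r^\sigma\Big(1+\int_r^1O(\rho)^{p-1}\frac{d\rho}{\rho^{1+sp}}\Big)^{\frac1{p-1}}.
\]
Let $\hat w$ be as in Lemma \ref{repl} for the ball $B_r(x)$, so that $|w-\hat w|\le Cr^\sigma M$. Applying Theorem \ref{reg} to $\hat w-w(x)$, we get
\begin{equation}\label{osc}
|w(y)-w(y')|\le C\big(|y-y'|/r\big)^{\sigma_3}T(r)+Cr^\sigma M\qquad\text{for }y,y'\in B_{r/2}(x).
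\end{equation}

\emph{Scales above $\ell$.} Let $\theta\le\frac14$ and $y\in B_{r/4}(x)$. Some $y'\in B_{\theta r}(y)$ satisfies $|w(y')-w(x)|^{p-2}\le\theta^{-N}V_r(x)$. Hence
\begin{equation}\label{osc2}
O(r/4)\le C\theta^{\sigma_3}T(r)+C_\theta V_r(x)^{\frac1{p-2}}+Cr^\sigma M.
\end{equation}
Let $K=1+\max\rho^{-\sigma_1}O(\rho)$, where maxima are over dyadic $\rho\ge\ell$. Since $\sigma_1<\sigma$, we have $T(r)\le CKr^{\sigma_1}$ for $\ell\le r\le1$. Use \eqref{osc2} with $r=4\rho$ for $\rho\le\frac14$, and $O(1)\le C$ otherwise. For small fixed $\theta$ the term $C\theta^{\sigma_3}K$ is absorbed, and
\begin{equation}\label{K}
K\le C\Big(1+M+\max\rho^{-\sigma_1}V_\rho(x)^{\frac1{p-2}}\Big).
\end{equation}

\emph{Scales below $\ell$.} Put $K_1=\ell^{\sigma_1}(K+M)$. For $0<\rho_0<\ell$ let $K_2=\sup_{\rho_0\le\rho\le\ell}(\ell/\rho)^{\sigma_2}O(\rho)$. For $\rho_0\le r\le\ell$ we have $T(r)\le C(K_1+K_2)(r/\ell)^{\sigma_2}$ and $r^\sigma M\le K_1(r/\ell)^{\sigma_2}$. For $\rho\le\theta\ell$ use \eqref{osc} with $y'=x$ and $r=\rho/\theta$. For $\rho>\theta\ell$ use $O(\rho)\le O(\ell)\le K_1$. This gives
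\[
K_2\le C\theta^{\sigma_3-\sigma_2}K_2+C_\theta K_1.
\]
Choosing $\theta$ small and letting $\rho_0\to0$, we find $O(\rho)\le CK_1(\rho/\ell)^{\sigma_2}$ for all $\rho\le\ell$.

Since $\sigma_2(p-2)>sp-2$, the integral over $B_\ell(x)$ is at most $C\ell^{2-sp}K_1^{p-2}=C\ell^\nu(K+M)^{p-2}$. Insert \eqref{K}, and note that $\ell^\nu\rho^{-\sigma_1(p-2)}\le\rho^{2-sp}$ for $\rho\ge\ell$. The integral over $B_1(x)\setminus B_\ell(x)$ is directly bounded by the sum. The lemma follows with $H=C(1+M)^{p-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $t<\infty$.

\emph{Step 1: reduction to a solution.} Given $x_0\in D$, take a ball $B\subset\subset D$ centered at $x_0$, so small that $v\not\equiv w$ outside $B$. Apply Lemma \ref{exist} with $\psi=w$, $\Lambda=0$ and $\tilde f(x,a)=f(x,\min\{\max\{a,w(x)\},v(x)\})$. The resulting $z$ satisfies $\tilde f(x,z)=f(x,v)$ where $z>v$, and $\tilde f(x,z)=f(x,w)$ where $z<w$. By Lemma \ref{wcp}, $w\le z\le v$. So $z$ solves \eqref{eq} in $B$, and $z\not\equiv v$.

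Let $\bar z$ solve $(-\Delta)^s_p\bar z=g_0$ in $B$ with $\bar z=|w|$ outside $B$. Lemma \ref{wcp} gives $\bar z\ge0$, and then, by the sign condition on $f$, also $|z|\le\bar z$. By Theorem \ref{reg}, $z\in L^\infty_{loc}(B)$, and therefore $f(\cdot,z)\in L^t_{loc}(B)$.

Since $v-w\ge v-z$, we may replace $w$ by $z$ and $D$ by $B$. If $sp\le2$, Theorem \ref{T1} finishes the proof. So let $sp>2$. We return to the setting introduced before Lemma \ref{source}; now $w$ is bounded in $B_4$ and Lemma \ref{scales} applies.

\emph{Step 2: a Hardy type inequality.} Write $\vp=\vp_\lambda$ and $Y=Y(\lambda)\in(0,1]$, and define $R$ by $|B_R|=2|A_\lambda|$. We claim that for every $\rho>0$
\begin{equation}\label{hardy}
\int_{A_{\lambda+\tau}}V_\rho\le C\tau^{-2}(\rho+R)^{sp}Z(\lambda).
\end{equation}
Let $x\in A_{\lambda+\tau}$ and $y\in B_\rho(x)$. If $\vp(y)\le k\tau/2$, then $(k\tau)^2|w_{xy}|^{p-2}\le4G(w_{xy},\vp_{xy})$. Otherwise, every $z\notin A_\lambda$ satisfies
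\[
(k\tau)^2|w_{xy}|^{p-2}\le CG(w_{xz},\vp_{xz})+CG(w_{yz},\vp_{yz}).
\]
Such $z$ fill at least half of $B_{\rho+R}(x)$. Averaging over them bounds the left side by $C(\rho+R)^{sp}(e_\vp(x)+e_\vp(y))$. Now average over $y$, integrate over $x$, and use $\cE(\vp)\le k^2Z(\lambda)$. This proves \eqref{hardy}.

\emph{Step 3: iteration.} In \eqref{Zest} at the level $\lambda+\tau$, the term $|\eta_{xy}|^p$ and the pairs with $|x-y|\ge1$ contribute at most $CY$. To the rest we apply Lemma \ref{scales}. For $\rho>Y^\eps$ we use $V_\rho\le C$, and for $\ell\le\rho\le Y^\eps$ we use \eqref{hardy} and $R\le CY^{1/N}$. This yields
\[
Z(\lambda+\tau)\le CY^{1-\eps(sp-2)}+C\tau^{-2}\big(Y^{2\eps}+\ell^{2-sp}Y^{\frac{sp}N}\big)Z(\lambda)+C\ell^\nu Y^{1-\frac{p-2}{t(p-1)}}.
\]
For $0<\eps<sp/N$ choose $\ell$ comparable to $Y^{(sp/N-\eps)/(sp-2)}$. Then \eqref{itZ} holds with
\[
\kappa'=\max\Big\{\eps(sp-2),\ \frac{p-2}{t(p-1)}-\nu\,\frac{sp/N-\eps}{sp-2}\Big\}.
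\]
By Lemma \ref{gain}, \eqref{itY} holds with $\kappa=\frac{sp}{N(p-1)}$. At the limiting values $\eps=0$ and $\nu=2-\frac{sp}{p-1}$, the inequality $\kappa'<\kappa$ reads
\[
\frac{p-2}t<\frac{sp}N\cdot\frac{2(p-2)}{sp-2},
\]
which is our hypothesis on $t$. So $\kappa'<\min\{\kappa,1\}$ for suitable $\eps$ and $\nu$. Lemma \ref{iter} gives $Y(\frac12)=0$ for small $k$, that is, $u\ge k/4$ a.e.\ in $B_{1/4}$.
\end{proof}

\section{Counterexamples}\label{S4}

Let $N\ge3$ and write $x=(x',x_N)$. For $\delta\in(0,\frac1{10}]$ put
\[
r_j=(1+10\delta)^{-j},\qquad d_j=\delta r_j,\qquad \rho_j(x)=(|x'|-r_j)/d_j.
\]
For $j\ge1$, \emph{layer $j$} is the set $\{r_j\le|x'|\le r_{j-1}\}=\{0\le\rho_j\le10\}$. Fix an integer $n\ge\max\{2,\frac1{p-1}\}$. Let $\zeta$ increase from $0$ to $1$ on $[7,8]$, with $\zeta'(r)=c\,[((r-7)(8-r))^+]^n$ on $\R$. Set
\[
\zeta_j=\zeta(\rho_j),\qquad P_j=\{3<\rho_j<4\},\qquad T_j=B_1\cap\{\rho_j<8\}.
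\]
For a function $z$ and $0<r\le\infty$ define
\[
H_r[z](x)=\int_{|h|<r}\big|J(z(x)-z(x+h))+J(z(x)-z(x-h))\big|\,\frac{dh}{|h|^{N+sp}}.
\]
Suppose that $z\in X(\R^N)$ and $H_r[z]\in L^1(B_1)$. Removing $\{|x-y|<\eps\}$, symmetrizing and letting $\eps\to0$, we find a function $g$ with
\begin{equation}\label{sym}
|g|\le H_r[z],\qquad \iint_{|x-y|<r}J(z_{xy})\vp_{xy}\,d\mu=\int g\vp\quad\text{for bounded }\vp\in\cW^{s,p}_0(B_1).
\end{equation}
If $p\ge2$, Taylor's formula gives
\begin{equation}\label{taylor}
H_r[z](x)\le CL^{p-1}r^{-sp}\qquad\text{whenever }r|\nabla z|+r^2|D^2z|\le L\text{ in }B_r(x).
\end{equation}

\begin{lemma}\label{zeta}
For every $p>1$ we have $H_{d_j}[\zeta_j]\le Cd_j^{-sp}$, with $C$ independent of $j$ and $\delta$.
\end{lemma}
\begin{proof}
By \eqref{taylor} we may assume $p<2$. Dilate so that $d_j=1$. Let $d$ be the distance from $\rho_j(x)$ to $\R\setminus(7,8)$. For $d/2\le|h|<1$ we have $|\zeta_j(x\pm h)-\zeta_j(x)|\le C|h|^{n+1}$. This gives a bounded contribution, since $(n+1)(p-1)\ge p>sp$.

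For $|h|<d/2$ we use $|\nabla\zeta_j(x)|\ge cd^n$ and $|D^2\zeta_j|\le Cd^{n-1}$ in $B_{d/2}(x)$. By \eqref{Phi} the numerator is at most $C|\nabla\zeta_j(x)\cdot h|^{p-2}d^{n-1}|h|^2$. As $p-2>-1$, the integral is at most $Cd^{n(p-1)-1+p-sp}\le C$.
\end{proof}

In both constructions $w\in X(\R^N)$ will depend only on $|x'|$ and will satisfy
\begin{equation}\label{wcond}
H_\infty[w]\le C|x'|^{-b}\ \text{ in }B_1,\qquad bt<N-1.
\end{equation}
By \eqref{sym}, $w$ then solves $(-\Delta)^s_pw=g$ in $B_1$ with $g\in L^t(B_1)$. Fix $\psi\in C_c^\infty(\{|x'|>2\})$ with $0\le\psi\le1$ and $\psi\not\equiv0$. Lemma \ref{exist} provides $v\in w+\psi+\cW^{s,p}_0(B_1)$ with $\langle v,\cdot\rangle=\langle w,\cdot\rangle$ on $\cW^{s,p}_0(B_1)$. Thus $v$ solves the same equation.

The difference $u=v-w$ equals $\psi$ outside $B_1$, so $u\not\equiv0$. By Lemma \ref{wcp}, $0\le u\le1$. Suppose that $\xi$ is bounded and Lipschitz and that $\vp=(u-\xi)^+$ vanishes outside $T_j$. Then Lemma \ref{energy}, applied to $-v,-w,-\xi$, gives
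\begin{equation}\label{cacc}
\cE(\vp)\le C\iint_{T_j\times\R^N}\Phi(w_{xy},\xi_{xy})\min\{|\xi_{xy}|,\vp(x)\}\,d\mu .
\end{equation}
We combine this with a Poincar\'e inequality along the axis.

\begin{lemma}\label{poinc}
Let $0<\ell\le\min\{r,1\}$ and $\Gamma>0$. Suppose that, for each $x\in P_i$, the ball $B_{5\ell}(x)$ contains a ball of radius $\ell$ whose points $y$ satisfy $G(w_{xy},a)\ge\Gamma|a|^{p_1}$ for all $a$. Then for $\vp\in\cW^{s,p}_0(B_1)$ and each slab $\Sigma=\{|x_N-h|<r\}$, $h\in\R$,
\[
\int_{P_i\cap\Sigma}|\vp|^{p_1}\le Cr\,\Gamma^{-1}\ell^{sp-p_1}\cE(\vp).
\]
\end{lemma}
\begin{proof}
Let $Q(x)=|\vp(x+\ell e_N)-\vp(x)|^{p_1}$. Compare both values with $\vp(y)$ and average over the given ball. Since $w(x+\ell e_N)=w(x)$, we obtain
\[
Q(x)\le C\Gamma^{-1}\ell^{sp}\big(e_\vp(x)+e_\vp(x+\ell e_N)\big)\qquad\text{for }x\in P_i.
\]
As $\vp=0$ for $|x_N|\ge1$, telescoping gives $|\vp(x)|^{p_1}\le(3/\ell)^{p_1-1}\sum_{l\ge0}Q(x+l\ell e_N)$. Integrate over $P_i\cap\Sigma$, noting that each point lies in at most $3r/\ell$ of the slabs $\Sigma+l\ell e_N$.
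\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, case 1]
Take $\delta=\frac1{10}$, $\beta=\frac{p+1}{2-p}$, $N-1>(\beta+1)pt$, and
\[
w=\sum_{j\ge1}r_j^{-\beta}(1-\zeta_j).
\]
Then $|w|\le C|x'|^{-\beta}$ and $|\nabla w|\le C|x'|^{-\beta-1}$. Hence $w\in L^t_{loc}\cap W^{1,p}_{loc}$ and $w\in X(\R^N)$. If $x$ is in layer $j$, then $w+r_j^{-\beta}\zeta_j$ is constant in $B_{d_j}(x)$. Use Lemma \ref{zeta} for $|h|<d_j$, and the bound on $|w|$ together with scaling for $|h|\ge d_j$. This gives \eqref{wcond} with $b=\beta(p-1)+sp$.

The function $\vp=(u-\zeta_j)^+$ vanishes outside $T_j$ and equals $u$ on $P_j$. All summands of $w$ are nonincreasing in $|x'|$, so $|w_{xy}|\ge r_j^{-\beta}|(\zeta_j)_{xy}|$. Since $p<2$, it follows that
\[
G(w_{xy},(\zeta_j)_{xy})\le r_j^{\beta(2-p)}|(\zeta_j)_{xy}|^p.
\]
By \eqref{cacc}, $\cE(\vp)\le Cr_j^{\beta(2-p)+N-1-sp}$. For $x\in P_j$ the function $w$ is constant in $B_{d_j}(x)$. So Lemma \ref{poinc} applies with $\ell=d_j$ and $r=\Gamma=1$, and
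\[
\int_{P_j\cap B_1}u^p\le Cr_j^{\beta(2-p)-p+N-1}=Cr_j^N.
\]
Since $|P_j\cap B_{1/2}|\ge cr_j^{N-1}$ for large $j$, we conclude that $\essinf_{B_{1/2}}u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, cases 2 and 3]
\emph{Step 1: the function $w$.} For $0<\gamma<\frac{sp}{p-1}$ and $\sigma\ge\gamma$ define
\begin{equation}\label{beta}
\beta=\frac{sp+(\sigma-\gamma)(p-2)}{sp-2}>1,\qquad b=\beta sp-\sigma(p-1).
\end{equation}
Then $\sigma/\beta<\frac{sp-2}{p-2}<1$, and consequently $b>0$. In case 2, fix $\gamma$, take $\sigma$ so large that $\sigma/\beta\ge\alpha$, and let $N-1>bt$. In case 3, take $\sigma=\gamma$. Then $b\to\frac{2sp}{sp-2}$ as $\gamma\to\frac{sp}{p-1}$, so we can again arrange $bt<N-1$.

Let $\chi\in C_c^\infty((1,6))$ with $0\le\chi\le1$ and $\chi=1$ on $[2,5]$. For $0<\eps\le\delta/10$ put
\[
\ell_j=\eps r_j^\beta,\qquad w=\sum_{j\ge1}r_j^\sigma\chi(\rho_j)\sin(|x'|/\ell_j).
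\]
We shall fix $\delta$ first and then $\eps$.

The summands have disjoint supports, and the $j$th one satisfies the hypothesis of \eqref{taylor} with $r=\ell_j$ and $L=Cr_j^\sigma$. Hence $w\in C^{\sigma/\beta}(\R^N)$. Moreover, $|w|\le\min\{1,|x'|\}^\sigma$. Splitting at $|h|=\ell_j$, we get for $x$ in layer $j$, with constants that may depend on $\delta$ and $\eps$,
\[
H_\infty[w](x)+\int\frac{|w_{xy}|^p\,dy}{|x-y|^{N+sp}}\le Cr_j^{\sigma(p-1)}\ell_j^{-sp}+C\int_{r_j}^1\rho^{\sigma(p-1)-sp-1}d\rho+C\le Cr_j^{-b}.
\]
So $w\in X(\R^N)$ and \eqref{wcond} holds. Let $v$ and $u$ be as constructed above.

\emph{Step 2: barriers.} From now on $c,C$ are independent of $j,\delta,\eps$, and $C_\delta$ is independent of $j,\eps$. Put
\[
k_j=r_j^\gamma,\qquad \xi_j=k_j+\sum_{i=1}^j(k_{i-1}-k_i)\zeta_i .
\]
We prove by induction that $u\le\xi_j$. This is true for $\xi_0=1$. Assume that $u\le\xi_{j-1}$, and note that $\xi_j=\xi_{j-1}$ on $\{\rho_j\ge8\}$.

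Let $x\in T_j$, $y\in\R^N$ and $\varrho=|x-y|/r_j$. In layer $i\le j$, the function $\xi_j$ differs from $|x'|^\gamma$ by at most $C\delta k_i$. Hence
\begin{equation}\label{far}
|w_{xy}|+\xi_j(y)+\xi_{j-1}(y)\le Ck_j(1+\varrho)^\gamma,\qquad |(\xi_j)_{xy}|\le Ck_j\varrho\quad\text{if }\delta\le\varrho\le1.
\end{equation}
Since $w=0$ on $\{6\le\rho_j\le10\}$, we also have
\begin{equation}\label{near}
|x-y|<d_j\quad\Longrightarrow\quad(\xi_{j-1})_{xy}=0,\ \text{ and }\ w_{xy}=0\text{ or }(\zeta_j)_{xy}=0.
\end{equation}

\emph{Step 3: $u$ is small on most of the sets $P_i$.} Let $\xi=\xi_{j-1}-k_{j-1}(1-\zeta_j)$ and $\tilde\vp=(u-\xi)^+$. Then $\tilde\vp\le k_{j-1}$, $\tilde\vp$ vanishes outside $T_j$, and $\tilde\vp=u$ on $\{\rho_j\le7\}$. By \eqref{near}, the integrand in \eqref{cacc} is at most $k_{j-1}^p|(\zeta_j)_{xy}|^p$ if $|x-y|<d_j$. By \eqref{far}, it is at most $Ck_j^p(1+\varrho)^{\gamma(p-1)}$ otherwise. As $\gamma(p-1)<sp$,
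\[
\cE(\tilde\vp)\le C_\delta k_j^pr_j^{N-1-sp}.
\]
For $x\in P_i$, the ball $B_{5\ell_i}(x)$ lies in $\{2<\rho_i<5\}$. It contains a ball of radius $\ell_i$, centered at an extremum of the sine of sign opposite to $w(x)$, on which $|w_{xy}|\ge r_i^\sigma/2$. So Lemma \ref{poinc} applies with $\ell=\ell_i$ and $\Gamma=cr_i^{\sigma(p-2)}$.

Let $P$ be the union of the sets $P_i$ with $d_j\le r_i\le r_j$. There are at most $C_\delta$ of them. For $x\in T_j$ we obtain, using \eqref{beta},
\[
\int_{P\cap B_{25d_j}(x)}u^2\le C_\delta\,r_j^{1-\sigma(p-2)}(\eps r_j^\beta)^{sp-2}k_j^pr_j^{N-1-sp}=C_\delta\,\eps^{sp-2}k_j^2r_j^N.
\]
The corresponding layers cover the radii from $2d_j$ to $r_{j-1}$. Each has width at most $10d_j$, and $P$ occupies a tenth of that width. Therefore $|P\cap B_{25d_j}(x)|\ge cd_j^N$. If $\eps$ is small in terms of $\delta$, Chebyshev's inequality shows that $M=P\cap\{u\le k_j/2\}$ satisfies
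\begin{equation}\label{dens}
|M\cap B_{25d_j}(x)|\ge cd_j^N\qquad\text{for all }x\in T_j.
\end{equation}

\emph{Step 4: comparison.} The function $\vp=(u-\xi_j)^+$ vanishes outside $T_j$ and on $M$. The integrand of $\langle v,\vp\rangle-\langle w+\xi_j,\vp\rangle$ is nonnegative. For $\vp(x)>0$ and $y\in M$ we have $(u-\xi_j)_{xy}\ge k_j/2$, so there it is at least $ck_j^{p-1}\vp(x)$. By \eqref{dens},
\begin{equation}\label{sink}
\langle v,\vp\rangle-\langle w+\xi_j,\vp\rangle\ge c\,k_j^{p-1}d_j^{-sp}\int\vp .
\end{equation}
Next consider $\langle w+\xi_j,\vp\rangle-\langle w,\vp\rangle$. For $|x-y|<d_j$ its integrand equals $(k_{j-1}-k_j)^{p-1}J((\zeta_j)_{xy})\vp_{xy}$, by \eqref{near}. We estimate this part by \eqref{sym} and Lemma \ref{zeta}, and the rest by \eqref{Phi} and \eqref{far}. The result is
\begin{align*}
|\langle w+\xi_j,\vp\rangle-\langle w,\vp\rangle|
&\le Ck_j^{p-1}\Big(\frac{\delta^{p-1}}{d_j^{sp}}+\frac1{r_j^{sp}}\int_\delta^1\frac{d\varrho}{\varrho^{sp}}+\frac1{r_j^{sp}}\int_1^\infty\frac{\varrho^{\gamma(p-1)}}{\varrho^{1+sp}}d\varrho\Big)\int\vp\\
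&\le C\delta\,k_j^{p-1}d_j^{-sp}\int\vp .
\end{align*}
Since $\langle v,\vp\rangle=\langle w,\vp\rangle$, this and \eqref{sink} force $\vp=0$ once $\delta$ is small. The induction is complete.

Thus $0\le v-w\le C|x'|^\gamma$ a.e. Away from the axis $g$ is locally bounded, so $v$ is continuous there by Theorem \ref{reg}. Hence $v$ is continuous in $B_1$ and equals $w$ on $B_1\cap\{x'=0\}$.
\end{proof}

\section{Starshaped superlevel sets}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}]
We use the dilation argument of \cite{J}. The constant $0$ is a subsolution and the constant $1$ is a supersolution. So Theorem \ref{T2} gives $0<u<1$ in $D$.

For $\lambda>1$ let $u_\lambda(x)=u(\lambda x)$ and $D_\lambda=D\cap\lambda^{-1}D$. Since $D_0$ and $\overline{D_1}$ are starshaped, $u_\lambda\le u$ outside $D_\lambda$. By scaling and the assumption on $q$, the function $u_\lambda$ is a subsolution in $D_\lambda$. For $\eps>0$, the function $(u_\lambda-u-\eps)^+$ has compact support in $D_\lambda$. As $q\ge0$, Lemma \ref{wcp} gives $u_\lambda\le u+\eps$. Hence $u_\lambda\le u$ in $\R^N$.

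If $u_\lambda\equiv u$, then $u(x)=\lim_{n\to\infty}u(\lambda^nx)=0$ for all $x\ne0$, which is false. So Theorem \ref{T2} gives $u_\lambda<u$ in $D_\lambda$. Along each ray from $0$, the function $u$ therefore passes continuously from $1$ to $0$ and takes each value $\ell\in(0,1)$ exactly once. The boundary of $\{u\ge\ell\}$ is contained in $\{u=\ell\}$ and meets every ray, which proves the theorem.
\end{proof}

\end{document}
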